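\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{counterexample}[theorem]{Counterexample}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cdini}{C^{1,\mathrm{Dini}}}
\newcommand{\Cext}{C^{\omega}_{\mathrm{ext}}}
\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}
\title[A barrier for the inhomogeneous fractional Dirichlet problem]
{An explicit barrier for the inhomogeneous fractional Dirichlet problem}
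\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grube determined the modulus of continuity, up to the boundary, of solutions to
Dirichlet problems for $2s$-stable operators with nonzero exterior data. We prove
his theorem by a single comparison with an explicit barrier. Neither a Poisson
representation nor the boundary theory for zero data is used. We also show that
the estimate, as originally stated, lacks a local norm of the solution, and we
supply this term.
\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$ and let $\mu$ be a symmetric measure on the unit sphere of $\R^d$
with
\begin{equation}\label{eq:mu}
\mu(S^{d-1})\le\Lambda,\qquad
\int_{S^{d-1}}|\theta\cdot\xi|^{2s}\mu(\mathrm d\theta)\ge\lambda>0
\quad\text{for all }\xi\in S^{d-1}.
\end{equation}
The associated $2s$-stable operator $A=A^s_\mu$ is
\[
Au(x):=\pv\int_{\R^d}\big(u(x)-u(x+h)\big)\,\nu(\mathrm dh),\qquad
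\nu(\mathrm dh):=(1-s)\frac{\mathrm dr}{r^{1+2s}}\,\mu(\mathrm d\theta),\quad h=r\theta .
\]
For the surface measure it is a multiple of the fractional Laplacian. We consider,
for an open set $\Omega\subset\R^d$, the problem
\begin{equation}\label{eq:main}
Au=0\ \text{ in }\Omega\cap B_2,\qquad u=g\ \text{ on }\Omega^c\cap B_2 .
\end{equation}
If $g=0$ and $\partial\Omega$ is regular enough, then $u$ is $C^s$ up to the
boundary \cite{RS14,RS16,Gru24}. This can fail for $g\in C^s$, see \cite{AR20}.
Grube \cite{Gru25} found the sharp modulus of continuity of $u$ for an arbitrary
modulus of $g$. His proof builds on the theory for $g=0$ developed in \cite{Gru24}.
\smallskip

\textbf{Goal:} We want a direct proof of this result, in which the interior
H\"older estimate is the only regularity theorem taken from the literature.
\smallskip

Write $d_y:=\dist(y,\partial\Omega)$. For a nondecreasing
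$\omega:[0,\infty)\to[0,\infty)$, let $[g]_\omega$ be the least constant such that
\[
|g(y)-g(z)|\le[g]_\omega\,\omega\big(|y-z|+d_y+d_z\big)
\quad\text{for all }y,z\in\Omega^c\cap\overline{B_2}.
\]
As in \cite{Gru25}, we set
\[
\|g\|_{\Cext}:=\sup_{\partial\Omega\cap\overline{B_2}}|g|+[g]_\omega,\qquad
\tail[u](y):=\int_{|h|>1/2}|u(y+h)|\,\nu(\mathrm dh).
\]

\begin{theorem}\label{th:main}
Let $0<s_0\le s<1$, let $\mu$ satisfy \eqref{eq:mu}, and let $\Omega\subset\R^d$ be
open. Suppose that one of the following holds, uniformly at the points of
$\partial\Omega\cap B_2$:
\begin{enumerate}
\item $\Omega$ has the exterior $2s_0$-$\cdini$-property;
\item $\mu$ has a density bounded by $\Lambda$, and $\Omega$ has the exterior
$\cdini$-property;
\item $s_0>1/2$, and $\Omega$ has the exterior $\cdini$-property.
\end{enumerate}
Let $\omega$ be nondecreasing with $\omega(0)=0$, and put
\[
\sigma(t):=t^s\Big(1+\int_t^1\frac{\omega(r)}{r^{1+s}}\dd r\Big).
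\]
Then every weak or continuous distributional solution $u$ to \eqref{eq:main}
satisfies
\begin{equation}\label{eq:estimate}
|u(x)-u(y)|\le C\sigma(|x-y|)\Big(\|g\|_{\Cext}
+\|\tail[u]\|_{L^\infty(\Omega\cap B_1)}+\|u\|_{L^\infty(\Omega\cap B_{3/2})}\Big)
\end{equation}
for all distinct $x,y\in\overline{\Omega\cap B_{1/2}}$. The constant $C$ depends
only on $d,\Omega,\lambda,\Lambda$, and $s_0$.
\end{theorem}

The boundary assumptions and solution concepts are recalled in
Section~\ref{sec:prelim}. Theorem~\ref{th:main} is \cite[Theorem 1.1]{Gru25} with a
correction: the last term in \eqref{eq:estimate} is absent there. The proof in
\cite{Gru25} treats a Dirichlet problem in $\Omega\cap B_1$, but leaves the values
of $u$ in $\Omega\setminus B_1$ out of its exterior datum. Without this term the
statement is false.

\begin{counterexample}\label{cex}
Let $g=0$.
\begin{enumerate}
\item[(i)] For the fractional Laplacian and a flat boundary, \eqref{eq:estimate}
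without its last term does not hold with a constant independent of $s$.
\item[(ii)] For every $s$ and every $d\ge2$, there are a measure $\mu$, a smooth
bounded open set $\Omega$, and a weak solution $u$ such that $\tail[u]=0$ in
$\Omega$, but $u\not\equiv0$ in $\Omega\cap B_{1/2}$. If $d\ge55$, then $u$ may even
be unbounded in $\Omega\cap B_{1/2}$.
\end{enumerate}
\end{counterexample}

By (ii), an $L^1$- or $L^2$-norm of $u$ would not suffice in general either. The
additional term can, however, be removed for the global problem and weakened for
bounded densities.

\begin{proposition}\label{prop:remove}
In the setting of Theorem~\ref{th:main}, the following hold.
\begin{enumerate}
\item[(i)] If $\Omega\subset B_1$, the last term in \eqref{eq:estimate} can be
omitted, with $C$ depending also on $\omega(1)$.
\item[(ii)] In case \textup{(2)}, it can be replaced by
$\|u\|_{L^1(\Omega\cap B_{3/2})}$, which is finite for every solution, with $C$
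depending also on $s$ and $\omega(6)$.
\end{enumerate}
\end{proposition}

\subsection{Key idea}
Let $\zeta$ be a defining function of an exterior paraboloid with apex $0$. Our
barrier is
\begin{equation}\label{eq:W}
W(x)=\int_0^1\bigg[\frac{|x|^2}{r^2+|x|^2}
+M\log\Big(1+\frac{\zeta(x)_+^s}{r^s}\Big)\bigg]\beta(r)\frac{\mathrm dr}{r}.
\end{equation}
The first term in the bracket dominates the exterior datum at scale $r$. The
concavity of the logarithm makes the bracket a strict supersolution, up to an error
caused by the curvature of the paraboloid. Since the bracket is at most
$C(|x|/r)^s$, we have $W(x)\le C|x|^s\int_0^1\beta(r)r^{-1-s}\dd r$.

To estimate $u(x)-u(y)$ we fix the scale $\tau=|x-y|$ and take
$\beta=\omega\one_{(\tau,1)}$, which produces the integral in $\sigma(\tau)$. The
curvature error is absorbed by adding one more term to $\beta$. So the datum and the
boundary are handled by the same formula. Because $\tau$ is fixed, the resulting
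bound on $u$ has pure power growth, and the ordinary interior $C^s$-estimate
finishes the proof.

\subsection{Related results}
The closest work is \cite{Gru25}. Following Maz'ya \cite{Maz18}, it uses a Poisson
representation to bound $u$ by a Stieltjes integral of harmonic measures. These are
estimated with the boundary theory of \cite{Gru24}, and the bound is carried to the
interior in generalized H\"older spaces. We keep the idea of superposing scales, but
need none of these steps and solve no auxiliary Dirichlet problem.

H\"older exterior data were treated by Grubb \cite{Grb14} and by Audrito and
Ros-Oton \cite{AR20}, see also \cite[Section 2.6.7]{FR24}. The first term in
\eqref{eq:W} plays the role of their extension of $g$. Comparing a power of a
regularized distance with the half-space solution is a method of Ros-Oton and Serra
\cite{RS17}. Its Dini version, with the cases (1)--(3), is due to \cite{Gru24}; the
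first inequality in Lemma~\ref{lem:psi} is of this kind, and we prove it in full.
Concave corrections of the distance are classical for second order equations, see
\cite{Lie85}, and nonlocal versions appear in \cite{FR24,Gru24}.

More recently, Grube and Ros-Oton \cite{GR26} proved $C^s$-regularity for zero data
and more general operators, under a stronger Dini condition, by iterated comparison
with shifted half-space solutions. Kim, Lee, and Weidner \cite{KLW26} obtained
capacitary moduli of continuity for nonzero data and measurable coefficients.
Neither result contains Theorem~\ref{th:main}.

\subsection{Outline}
Section~\ref{sec:prelim} contains definitions and standard tools.
Theorem~\ref{th:main} is proved in Section~\ref{sec:reg}. Section~\ref{sec:cex}
concerns only the additional term in \eqref{eq:estimate} and is not needed for the
theorem.

\section{Preliminaries}\label{sec:prelim}

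Unless stated otherwise, the constants $c,C>0$ depend only on
$d,\Omega,\lambda,\Lambda,s_0$. We write $x=(x',x_d)$. The assumptions on $\mu$ are
invariant under rotations.

\subsection*{Boundary assumptions}
Each of (1)--(3) means that there are $\rho>0$ and a nondecreasing
$\iota:[0,\infty)\to[0,\infty)$ such that, for each $z\in\partial\Omega\cap B_2$ and
after a rotation,
\begin{equation}\label{eq:dini}
(\Omega-z)\cap B_\rho\subset\{x_d\ge-|x'|\,\iota(|x'|)\},
\qquad\text{where}\quad\int_0^1N(\iota(t))\frac{\mathrm dt}{t}<\infty .
\end{equation}
For the $\cdini$-property, $N(t)=t$. For the $2s_0$-$\cdini$-property,
\[
N(t)=t^{2s_0}\ \text{ if }s_0<\tfrac12,\qquad
N(t)=t\log(3/t)\ \text{ if }s_0=\tfrac12,\qquad
N(t)=t\ \text{ if }s_0>\tfrac12 .
\]
Here $\iota(0+)=0$, so after decreasing $\rho$ we may take $\iota\le1/4$. In all
cases $N$ is concave and increasing on $[0,1]$, hence subadditive.

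The $2s_0$-condition is that of \cite[Definition 2.2]{Gru24}. In \cite{Gru25} it is
written with $N(t)=t^{2s_0}$ without distinguishing cases. For $s_0\ge1/2$ we read
it as in \cite{Gru24}, since the proof in \cite{Gru25} invokes the results of that
paper and needs their hypotheses.

\subsection*{Solutions}
Let $U$ be open and bounded, $f\in L^\infty(U)$, and
\[
\cE_U(v,\varphi):=\frac12\iint_{\{x\in U\text{ or }x+h\in U\}}
\big(v(x)-v(x+h)\big)\big(\varphi(x)-\varphi(x+h)\big)\,\nu(\mathrm dh)\dd x .
\]
A function $v$ has \emph{finite energy} if $v\in L^2(U)$ and $\cE_U(v,v)<\infty$. It
is a \emph{weak solution} to $Av=f$ in $U$ if, in addition,
$\cE_U(v,\varphi)=\int f\varphi$ for all $\varphi$ of finite energy that vanish
outside $U$. A \emph{continuous distributional solution} is a function $v$ that is
continuous on $\overline U$ and satisfies $\int vA\varphi=\int f\varphi$, with
absolutely convergent integrals, for all $\varphi\in C_c^\infty(U)$. By a
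\emph{solution} we mean either one. Both notions pass to open subsets, and bounded
weak solutions solve the equation in distributions.

Let $V$ be a bounded neighborhood of $\overline U$, and let $v\in L^2(V)$ be a
solution. By Fubini's theorem and the symmetry of $\nu$, the function $v\one_V$
solves, in the same sense,
\begin{equation}\label{eq:cut}
A(v\one_V)=f+\int(v\one_{V^c})(\cdot+h)\,\nu(\mathrm dh)\quad\text{in }U,
\end{equation}
provided the integral, taken with $|v|$ in place of $v$, is bounded in $U$.

We quote two results. The first is the half-space solution
\cite[Lemma 2.6.2]{FR24}:
\begin{equation}\label{eq:half}
\pv\int\big((1+p\cdot h)_+^s-1\big)\,\nu(\mathrm dh)=0\quad\text{for all }p\in\R^d.
\end{equation}
The second is the interior estimate. If $w\in L^\infty(\R^d)$ solves
$Aw=f\in L^\infty(B_1)$ in distributions in $B_1$, then
\begin{equation}\label{eq:interior}
[w]_{C^s(B_{1/2})}\le C\big(\|w\|_{L^\infty(\R^d)}+\|f\|_{L^\infty(B_1)}\big).
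\end{equation}
See \cite[Theorem 1.1]{RS16} or \cite[Theorem 2.4.3]{FR24}, and
\cite[Theorem 3.3]{Gru24} for the uniformity in $s\in[s_0,1)$. We always choose the
representative of a solution that is continuous where the equation holds.

The comparison principle is standard. We include a proof because our exterior data
need not be continuous.

\begin{lemma}\label{lem:comparison}
Let $v$ be a weak solution, or a bounded continuous distributional solution, to
$Av=f$ in $U$. Let $W$ be bounded on $\R^d$ and $C^{1,1}$ near $\overline U$. If
$AW\ge f$ in $U$ and $W\ge v$ on $U^c$, then $W\ge v$ a.e.\ in $U$.
\end{lemma}

\begin{proof}
By the symmetry of $\nu$, the function $W$ is a solution in both senses, with
right-hand side $AW$. Put $w:=v-W$. In the weak case, testing with $w_+$ gives
\[
\nu(\{|h|>\diam U\})\,\|w_+\|_{L^2}^2\le\cE_U(w_+,w_+)\le\cE_U(w,w_+)\le0 .
\]
In the other case, $w_+$ is continuous on $\R^d$ and vanishes outside $U$. Suppose
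$S:=\max w_+>0$, and let $w_\eps$ be the mollification of $w$ at scale $\eps$. For
small $\eps$ it attains a global maximum larger than $S/2$ at some point $x$. Since
$w_\eps\le(w_+)_\eps$ and $w_+$ is uniformly continuous, $\dist(x,U^c)>\eps$. Hence
$Aw_\eps(x)\le0$. But $w_\eps(x)-w_\eps(x+h)$ is nonnegative for all $h$ and at least
$S/2$ for large $h$, a contradiction.
\end{proof}

\section{Boundary regularity}\label{sec:reg}

We begin by smoothing the paraboloid. Define
\[
m(t):=\int_1^\infty\frac{\iota(tr)}{r^2}\dd r=t\int_t^\infty\frac{\iota(r)}{r^2}\dd r,
\qquad \zeta(x):=x_d+2\int_0^{|x|}m(t)\dd t,\qquad\psi:=\zeta_+^s .
\]
Then $\iota\le m\le1/4$, the function $m$ is nondecreasing, and $m(t)/t$ is
nonincreasing. Thus $0\le m'(t)\le m(t)/t$ and $2\int_0^tm\ge t\,m(t)$, which gives
\begin{equation}\label{eq:zeta}
\begin{gathered}
|\nabla\zeta(x)-e_d|=2m(|x|)\le\tfrac12,\qquad |D^2\zeta(x)|\le2m(|x|)/|x|,\\
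|\zeta(x)|\le2|x|,\qquad \zeta(x)\ge x_d+|x'|\,\iota(|x'|).
\end{gathered}
\end{equation}
Using the second derivative if $|h|\le|x|/2$ and the first derivative otherwise, we
obtain
\begin{equation}\label{eq:taylor}
|\zeta(x+h)-\zeta(x)-\nabla\zeta(x)\cdot h|\le12\,|h|^2\,\frac{m(|x|+|h|)}{|x|+|h|}.
\end{equation}
Splitting the first integral for $m$ at $r=t^{-1/2}$ shows
$m(t)\le\iota(\sqrt t)+\sqrt t/4$ for $t\le1$. So, by \eqref{eq:dini}, the
nondecreasing function
\[
\gamma(t):=N\big(m(\sqrt t)\big)+t^{s_0/2}\qquad\text{satisfies}\qquad
\int_0^1\gamma(t)\frac{\mathrm dt}{t}<\infty .
\]

The next lemma is the only place where the cases (1)--(3) are distinguished.

\begin{lemma}\label{lem:psi}
There is a constant $\delta_1\in(0,1)$ such that, if $0<\delta:=\zeta(x)<\delta_1$,
then
\[
A\psi(x)\ge-C\gamma(\delta)\delta^{-s}\qquad\text{and}\qquad
\int\big(\psi(x)-\psi(x+h)\big)_+^2\,\nu(\mathrm dh)\ge c .
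\]
\end{lemma}

\begin{proof}
Put $p:=\nabla\zeta(x)$, $q(h):=\zeta(x+\delta h)/\delta$, and
$\eps:=24\,m(\sqrt\delta)$. Then $\frac12\le|p|\le\frac32$. Since
$|x|\ge\delta/2$, the estimate \eqref{eq:taylor} yields
\begin{equation}\label{eq:q}
q(r\theta)\le1+r\,p\cdot\theta+\eps\min\{r,r^2\}\qquad\text{for }0<r\le\delta^{-1/2}.
\end{equation}
Define $\eps_0\in(0,1/4)$ by $\Lambda(4\eps_0)^{2s_0}=\lambda/2$, and choose
$\delta_1$ so small that $\eps\le\eps_0$.

We first prove the second inequality. By \eqref{eq:mu} and symmetry, the directions
with $p\cdot\theta<-4\eps_0|p|$ have $\mu$-measure at least $\lambda/4$. For these
directions and $r\le1$, \eqref{eq:q} gives $q(r\theta)_+^s\le1-s\eps_0r$. By scaling,
the integral in question equals
\[
\int(1-q_+^s)_+^2\dd\nu\ge\frac\lambda4(s\eps_0)^2(1-s)\int_0^1r^{1-2s}\dd r
=\frac\lambda8(s\eps_0)^2 .
\]

For the first inequality, scaling and \eqref{eq:half} give
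\[
-\delta^sA\psi(x)=\int\big(q(h)_+^s-(1+p\cdot h)_+^s\big)\,\nu(\mathrm dh).
\]
Let $h=r\theta$. For $r<1/4$ the integrand is at most $2\eps r^2$, by \eqref{eq:q}.
For $r>\delta^{-1/2}$ it is at most $3r^s$. These two ranges contribute at most
$C(\eps+\delta^{s/2})\le C\gamma(\delta)$. In the remaining range, \eqref{eq:q}
bounds the integrand by
\[
\big(1+r(p\cdot\theta+\eps)\big)_+^s-(1+r\,p\cdot\theta)_+^s
\le r\int_0^\eps\big|1-r|p\cdot\theta+t|\big|^{s-1}\dd t .
\]
For $0<|a|\le2$, splitting at $r=1/(2|a|)$ shows
\[
\int_{1/4}^\infty\big|1-r|a|\big|^{s-1}\frac{\mathrm dr}{r^{2s}}
\le2\int_{1/4}^{1/(2|a|)}\frac{\mathrm dr}{r^{2s}}+C|a|^{2s-1}\le Ck(a),
\qquad k(a):=\int_{1/4}^{1/|a|}\frac{\mathrm dr}{r^{2s_0}} .
\]
As $N(\eps)\le24\gamma(\delta)$, it remains to check that
\begin{equation}\label{eq:k}
\int_{S^{d-1}}\int_0^\eps k(p\cdot\theta+t)\dd t\,\mu(\mathrm d\theta)\le CN(\eps).
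\end{equation}
Since $k$ decreases in $|a|$, the inner integral is at most $2\int_0^\eps k$. This
is bounded by $C\eps^{2s_0}$, $C\eps\log(3/\eps)$, or $C\eps$ for $s_0<1/2$,
$s_0=1/2$, or $s_0>1/2$, respectively. That settles (1) and (3). In case (2) we
integrate in $\theta$ first. Where $|p\cdot\theta|\ge\frac34|p|$, we have
$|p\cdot\theta+t|\ge1/8$, so $k$ is bounded. On the rest of the sphere,
$p\cdot\theta$ has a bounded density under $\mu$, and $k\in L^1(-2,2)$. So the
$\theta$-integral is bounded, and \eqref{eq:k} holds with $N(\eps)=\eps$.
\end{proof}

We now construct the barrier. Let $\chi_r(x):=|x|^2/(r^2+|x|^2)$.

\begin{proposition}\label{prop:barrier}
There is a constant $\delta_0>0$ with the following property. If $K>0$ and $b\ge0$
satisfy $\int_0^1b(r)r^{-1-s}\dd r\le K$, then there is a function $W$, locally
$C^{1,1}$ in $\{\zeta>0\}$, with
\[
AW\ge K\ \text{ in }\{0<\zeta<\delta_0\},\qquad
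\int_0^1\chi_r(x)\,b(r)\frac{\mathrm dr}{r}\le W(x)\le CK|x|^s\ \text{ in }\R^d .
\]
\end{proposition}

\begin{proof}
Let $0<\delta=\zeta(x)<\delta_1$ and $R:=(r+|x|)/2$. We have $0\le\chi_r\le1$, and
$|D^2\chi_r|\le CR^{-2}$ in $B_R(x)$. Splitting the integral at $|h|=R$ gives
\[
|A\chi_r(x)|\le CR^{-2s}\le C(r^s+\delta^s)^{-2}.
\]
Next, $-\log(1+t)\ge-t+\frac12(-t)_+^2$ for $t>-1$. We insert
$t=(\psi(x+h)-\psi(x))/(r^s+\delta^s)$, integrate in $h$, and use
Lemma~\ref{lem:psi}:
\[
A\big[\log(1+\psi/r^s)\big](x)\ge-\frac{C\gamma(\delta)\delta^{-s}}{r^s+\delta^s}
+\frac{c}{(r^s+\delta^s)^2}.
\]
Thus, for a large constant $M$, the function $w_r:=\chi_r+M\log(1+\psi/r^s)$
satisfies
\begin{equation}\label{eq:wr}
Aw_r(x)\ge\frac1{(r^s+\delta^s)^2}-C_1\frac{\gamma(\delta)}{r^s\delta^s},
\qquad\text{and}\qquad\chi_r\le w_r\le C\frac{|\cdot|^s}{r^s}\ \text{ in }\R^d .
\end{equation}
Put $L:=18(2C_1+1)$, and choose $\delta_0\le\delta_1/2$ with
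$L\int_0^{2\delta_0}\gamma(r)\frac{\mathrm dr}{r}\le1$. Define
\[
W:=\int_0^1w_r\,\beta(r)\frac{\mathrm dr}{r},\qquad
\beta(r):=b(r)+LKr^s\gamma(r)\one_{(0,2\delta_0)}(r).
\]
Then $\int_0^1\beta(r)r^{-1-s}\dd r\le2K$, and the bounds on $W$ follow from
\eqref{eq:wr}. The functions $r^sw_r$, $0<r<1$, are uniformly $C^{1,1}$ on compact
subsets of $\{\zeta>0\}$ and at most $C|\cdot|^s$. So $W$ is locally $C^{1,1}$
there, and we may apply $A$ under the integral. For $\delta<\delta_0$ we obtain
\[
AW(x)\ge LK\int_\delta^{2\delta}\frac{r^s\gamma(r)}{(r^s+\delta^s)^2}\frac{\mathrm dr}{r}
-2C_1K\frac{\gamma(\delta)}{\delta^s}
\ge\Big(\frac L{18}-2C_1\Big)K\frac{\gamma(\delta)}{\delta^s}\ge K.\qedhere
\]
\end{proof}

One comparison with $W$ controls the growth of a solution away from a boundary
point. Set $r_0:=\min\{\rho,\delta_0/4,1/16\}$.

\begin{proposition}\label{prop:growth}
Let $z\in\partial\Omega\cap B_2$, $0<\tau\le r_0/2$, and
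$K>\int_\tau^1\omega(r)r^{-1-s}\dd r$. Let $v$ be a solution to $Av=f$ in
$U:=\Omega\cap B_{r_0}(z)$ such that
\[
|f|\le K\text{ in }U,\qquad|v|\le K\text{ in }\R^d,\qquad
|v(y)|\le\omega(2|y-z|)\text{ for }y\in B_{r_0}(z)\setminus\Omega .
\]
Then $|v(y)|\le CK(\tau+|y-z|)^s$ for all $y\in\R^d$.
\end{proposition}

\begin{proof}
Rotate as in \eqref{eq:dini}, and translate so that $z=\tau e_d$. By
\eqref{eq:dini} and \eqref{eq:zeta},
\[
\tau/2\le\zeta(y-z)+\tau/2\le\zeta(y)\le3r_0<\delta_0\qquad\text{for }y\in\overline U .
\]
Apply Proposition~\ref{prop:barrier} with $2K$ in place of $K$ and with
$b:=\omega\one_{(\tau,1)}+K\one_{(1/2,1)}$. The resulting $W$ is $C^{1,1}$ near
$\overline U$, and $AW\ge|f|$ in $U$. We claim that, for a constant $C_2\ge1$,
\begin{equation}\label{eq:compare}
|v(y)|\le\omega(4\tau)+C_2W(y)\qquad\text{for }y\notin U .
\end{equation}
If $|y-z|\ge r_0$, then $|y|\ge r_0/2$, so $W(y)\ge cK$. Otherwise $y\notin\Omega$
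and $|v(y)|\le\omega(4\max\{\tau,|y|\})$. This suffices if $|y|\le\tau$. If
$|y|>\tau$, we use $8|y|<1$ to get
\[
W(y)\ge\int_{4|y|}^{8|y|}\chi_r(y)\,\omega(r)\frac{\mathrm dr}{r}\ge c\,\omega(4|y|).
\]
This proves the claim.

Truncating $W$ at a large height preserves \eqref{eq:compare} and can only increase
$AW$ in $U$. Hence Lemma~\ref{lem:comparison}, applied to $\pm v$, extends
\eqref{eq:compare} to $y\in U$. Finally, $W(y)\le CK(\tau+|y-z|)^s$ and
$\omega(4\tau)\le C\tau^s\int_{4\tau}^{8\tau}\omega(r)r^{-1-s}\dd r\le CK\tau^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By linearity, we may assume that the sum of the three norms in \eqref{eq:estimate}
is at most $1$. Put $D:=\Omega\cap B_1$ and $K_0:=1+\int_{1/2}^1\omega(r)\dd r$.
\smallskip

\emph{Step 1: Localization.} If $t:=\dist(y,D)<1/2$, then $|u(y)|\le1+\omega(2t)$.
For $y\in\Omega$ this holds because $y\in B_{3/2}$. For $y\notin\Omega$ we have
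$d_y\le t$, and we compare $g(y)$ with the value at a nearest boundary point, which
lies in $B_2$. Let $v:=u\one_V$ with $V:=\{\dist(\cdot,D)<1/4\}$. By \eqref{eq:cut},
$Av=f$ in $D$, where
\begin{equation}\label{eq:local}
|f|\le\tail[u]+C\int_{1/4}^{1/2}\big(1+\omega(2r)\big)\dd r\le CK_0,\qquad
|v|\le1+\omega(1/2)\le2K_0 .
\end{equation}
In particular, $u$ is continuous in $D$ by \eqref{eq:interior}.
\smallskip

\emph{Step 2: The estimate.} Let $x,y\in\overline{\Omega\cap B_{1/2}}$,
$\tau:=|x-y|>0$, and $\kappa:=\sigma(\tau)/\tau^s\ge1$. As $|u(x)-u(y)|\le2$, we may
assume $\tau\le r_0/2$. Then $K_0\le\kappa$. Let $R:=\min\{d_x,1/8\}$. There is
$a\in\R$ such that
\begin{equation}\label{eq:growth}
|v(x+h)-a|\le C\kappa\,(\tau+R+|h|)^s\qquad\text{for all }h\in\R^d .
\end{equation}
Indeed, if $R=1/8$, take $a=0$ and use \eqref{eq:local}. Otherwise, let $z$ be a
boundary point nearest to $x$, so that $B_{r_0}(z)\subset V\cap B_{3/4}$. Take
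$a=g(z)$ and apply Proposition~\ref{prop:growth} to $v-a$ with $K=C\kappa$.

If $R\le2\tau$, then \eqref{eq:growth} with $h=0$ and $h=y-x$ gives
$|u(x)-u(y)|\le C\kappa\tau^s=C\sigma(\tau)$. If $R>2\tau$, then
$B_R(x)\subset\Omega\cap B_{3/4}$, and we consider
\[
w(\xi):=\frac{v(x+R\xi)-a}{\kappa R^s}.
\]
It satisfies $|w(\xi)|\le C(1+|\xi|)^s$ in $\R^d$ and $|Aw|\le C$ in $B_1$. By
\eqref{eq:cut}, also $|A(w\one_{B_2})|\le C$ in $B_1$. So \eqref{eq:interior} gives
$[w]_{C^s(B_{1/2})}\le C$, and again $|u(x)-u(y)|\le C\kappa\tau^s=C\sigma(\tau)$.
\end{proof}

\section{Counterexamples}\label{sec:cex}

We show that the last term in \eqref{eq:estimate} is needed, and then treat the two
situations in which it can be removed or weakened.

\begin{proof}[Proof of Counterexample~\ref{cex}]
Take $\omega(t)=t^2$, so that $\sigma(t)\le2t^s$.

(i) Let $\mu$ be the surface measure, $\Omega:=B_3\cap\{x_d>0\}$, and
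$u:=(x_d)_+^s$. By \eqref{eq:half}, $u$ solves \eqref{eq:main}. We have
$u(e_d/2)-u(0)\ge1/2$, whereas $\tail[u]\le C(1-s)$ in $B_1$. Now let $s\to1$.

(ii) Here constants may depend on $s$. Let $\mu$ be the sum of the Dirac masses at
$\pm e_1,\dots,\pm e_d$. Starting from $q_0=0$, define $q_1,\dots,q_9$ by adding
$e_1/3$ and $e_2/3$ alternately. Put $Q_j:=B_{1/20}(q_j)$ and
$\Omega:=Q_0\cup\dots\cup Q_8$. Since $|q_8|=\sqrt{32}/3$ and $|q_9|=\sqrt{41}/3$,
we have $\Omega\subset B_2$ and $Q_9\cap\overline{B_2}=\emptyset$.

For $0\le\alpha<d/2$, the function $|x-q_9|^{-\alpha}\one_{Q_9}$ belongs to $L^2$ and
vanishes near $\overline\Omega$, so it has finite energy. The Lax--Milgram lemma
gives a weak solution to $Au=0$ in $\Omega$ with this exterior datum. It solves
\eqref{eq:main} with $g=0$, and $u\ge0$ by Lemma~\ref{lem:comparison}. A segment
parallel to an axis with both ends in $Q_0\cup\dots\cup Q_9$ is shorter than
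$\frac13+\frac1{10}<\frac12$. Hence $\tail[u]=0$ in $\Omega$.

Suppose that $u\ge a>0$ in $B_r(q_{j+1})$, where $r\le1/20$. Fix
$\eta\in C_c^\infty(B_{1/2})$ with $\eta=1$ in $B_{1/4}$. In $B_{r/2}(q_j)$ we have
$A\one_{B_r(q_{j+1})}\le-(1-s)r$. So, for a small $c>0$,
\[
w:=a\one_{B_r(q_{j+1})}+c\,a\,r^{1+2s}\eta\big((\cdot-q_j)/r\big)
\]
satisfies $Aw\le0$ in this ball and $w\le u$ outside it. By
Lemma~\ref{lem:comparison}, $u\ge c\,a\,r^{1+2s}$ in $B_{r/4}(q_j)$. Nine such steps,
starting with $a=r^{-\alpha}$, give
\[
u\ge c\,r^{9(1+2s)-\alpha}\quad\text{in }B_{4^{-9}r}(0)\qquad\text{for all }0<r\le1/20 .
\]
Thus $u\not\equiv0$ in $Q_0$. If $d\ge55$, the choice $\alpha=27$ makes $u$ unbounded
near $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remove}]
In each part we normalize the sum of the norms in the asserted estimate to be at
most $1$. We use the notation from the proof of Theorem~\ref{th:main}.

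(i) Now $D=\Omega$, and Step 1 still gives $|f|\le CK_0$ in $\Omega$ and
$|v|\le2K_0$ outside $\Omega$. Let $P(x):=(4-|x|^2)_+$. For $x\in B_1$, the
difference $2P(x)-P(x+h)-P(x-h)$ is nonnegative, and it equals $2|h|^2$ if $|h|<1$.
Hence $AP\ge\lambda/2$ in $B_1$. Comparing $\pm v$ with $CK_0(1+P)$ gives
$\|u\|_{L^\infty(\Omega)}\le C(1+\omega(1))$, and Theorem~\ref{th:main} applies.

(ii) Constants may now depend on $s$ and $\omega(6)$. We may assume that $\Omega$
meets $B_{1/2}$. Then $|g|\le S:=1+\omega(6)$ in $B_{3/2}\setminus\Omega$. By
\eqref{eq:cut}, $\tilde u:=u\one_{B_{3/2}}$ satisfies $|A\tilde u|\le1$ in $D$. Choose
a convex $H\in C^2(\R)$ with $H=0$ on $[-S-1,S+1]$, $|H'|\le1$, $H''\le C$, and
$H(t)\ge|t|-S-2$. Then $w:=H(\tilde u)\ge0$ has $\|w\|_{L^1(\R^d)}\le1$.

We claim Kato's inequality $Aw\le1$ in $B_1$, in distributions. For a weak solution
and $0\le\varphi\in C_c^\infty(B_1)$, it follows from
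\[
\int wA\varphi\le\cE_D(w,\varphi)
\le\cE_D\big(\tilde u,\varphi H'(\tilde u)\big)\le\int\varphi .
\]
The first inequality holds because $w\varphi=0$ outside $D$, and the second by
convexity. For a continuous solution, we mollify $\tilde u$ and pass to the limit in
$AH(\tilde u_\eps)\le H'(\tilde u_\eps)A\tilde u_\eps$. This gives the claim in $D$.
Near each point of $B_1\setminus\Omega$ the function $w$ vanishes, so $Aw\le0$ there.

We bound $w$ with a device from \cite[Theorem 5.1]{CS11}. After mollifying, we may
assume that $w$ is smooth and $Aw\le1$ in $B_R$, $R:=15/16$. Suppose that
$(R^2-|\cdot|^2)^dw$ has a positive maximum over $B_R$ at $x$, and put
$t:=R^2-|x|^2$. The function $w(x)t^d(R^2-|\cdot|^2)^{-d}$ touches $w$ from above at
$x$, and its second derivatives are at most $Cw(x)t^{-2}$ in $B_{t/4}(x)$. We split
$Aw(x)$ at $|h|=\eta t$, where $0<\eta\le1/4$, and use the density bound for the long
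jumps:
\[
1\ge Aw(x)\ge(\eta t)^{-2s}\big((c-C\eta^2)\,w(x)-C(\eta t)^{-d}\big).
\]
A small $\eta$ yields $t^dw(x)\le C$. Hence $|u|\le C$ in $B_{7/8}$. By
\eqref{eq:cut} and the density bound, $v:=u\one_{B_{7/8}}$ satisfies $|Av|\le C$ in
$\Omega\cap B_{3/4}$. Step 2 uses the equation only in this set, so it applies to $v$
and completes the proof.
\end{proof}

\end{document}
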